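# Large $N$ limit laws of all tensor trace-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of a Gaussian tensor with $D\ge3$ indices need not factorize at large $N$, so its trace-invariants need not have deterministic limits. We determine the joint large $N$ law of all of them.

We prove three main theorems. The first states that every trace-invariant, rescaled by an explicit power of $N$, converges in law to an explicit non-zero polynomial in independent Gaussian variables. The power and the polynomial come from a minimization over *partial* permutations. The second gives a necessary and sufficient condition for factorization, and identifies the largest conjugation-stable class of invariants that factorize. The third shows that the limit is universal. It holds for Haar tensors, for tensors with independent entries, and for tensor models with cyclic melonic interactions of any degree at all positive couplings.

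As an application, we obtain the limit law and the expectation, up to $o(1)$, of every multipartite Rényi entropy of every random tensor network. No factorization hypothesis or lower bound on the invariant is needed.

## 1 Introduction

Let $D\ge2$, and let $T\in(\mathbb C^N)^{\otimes D}$ have independent centered complex Gaussian components of variance $N^{-D}$. The Haar random tensor $T_U=T/\|T\|$ describes a uniformly random $D$-partite quantum state. The polynomials in $T,\bar T$ that are invariant under local unitaries are spanned by the *trace-invariants* $\mathrm{Tr}_G$, indexed by bipartite $D$-edge-colored graphs $G$. We are interested in their behavior as $N\to\infty$.

**The factorization problem.** A family $\{G_1,\dots,G_p\}$ *factorizes* if
$$\Big\langle\prod_i\mathrm{Tr}_{G_i}(T)\Big\rangle\sim\prod_i\langle\mathrm{Tr}_{G_i}(T)\rangle .$$
This always holds for matrices. Gurau, Joos and Sudakov [2] showed that it fails for most graphs when $D\geq3$. Their argument yields a necessary condition on a graph, and a much stronger sufficient condition on all of its boundary graphs. Explicit counterexamples followed, in [3] for real tensors and in [1] for complex ones.

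Carrozza, Chevrier and Lionni [1] also proved factorization for graphs of small degree of compatibility and for families with tree-like dominant pairings. They found the limit law of $|\mathrm{Tr}_H|^2$ for certain maximally single-trace graphs $H$. They ask for an exact description of the invariants that do not factorize.

We answer this question by finding what replaces factorization. A graph with $2k$ vertices is given by permutations $\sigma_1,\dots,\sigma_D\in S_k$. Its expectation is governed by the minimum of $\sum_cd(\sigma_c,\nu)$ over $\nu\in S_k$, where $d$ is the Cayley distance. We extend $d$ to partial permutations and call $\mathcal E(G)$ the minimum over this larger set. Thm. 4.1 states that, jointly for all $G$,
$$N^{\mathcal E(G)}\,\mathrm{Tr}_G(T)\ \xrightarrow{\ \text{law}\ }\ P_G=\sum_{\nu\ \text{minimizer}}\ :\!\prod_{H}\xi_H\!:\ . \tag{1}$$
Here $H$ runs over the connected components of the graph that $\nu$ leaves unpaired. The $\xi_H$ are Gaussian variables, independent up to conjugation, and the colons denote the Wick product.

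Thm. 4.2 deduces that a conjugation-stable class of graphs factorizes if and only if all minimizers of all its graphs are true permutations. The notation is set up in **Sec. 2**, examples are worked out in **Sec. 3**, and the main theorems are proved in **Sec. 4**.

**Universality.** Gurau's universality theorem [5] compares expectations of invariants with Gaussian ones. For interacting measures, its hypothesis has been checked for quartic interactions at small coupling [6]. Smith [4] recently obtained the leading expectation of every connected invariant in melonic models, order by order in the couplings. Thm. 4.3 concerns the laws themselves. For cyclic melonic interactions of any degree, it also proves the asymptotics of [4] non-perturbatively, at all positive couplings.

**Multipartite entanglement of random states.** Each graph defines a Rényi entropy $R_G=-\ln|\mathrm{Tr}_G|$. In [1], its average is computed assuming factorization and a uniform power-law lower bound on $|\mathrm{Tr}_G|$. Some non-factorizing cases are treated through an unproved exchange of limits, and an extension to random tensor networks is anticipated.

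In **Sec. 5** we remove both assumptions and treat all networks. The averaged entropy is the ground state energy of the spin model of Hayden et al. [7], with partial permutations as spins. This applies in particular to the multi-entropies studied in [8, 9].

**Earlier ideas.** Wick expansions are classical [10]. Mirror pairings come from [2, 11]. The closest precedent for Step 1 of Thm. 4.1 that we know of is the near-orthogonality of centered invariants of symmetric tensors, due to Kunisky, Moore and Wein [12]. Gaussian limits of such polynomials appear for matrices in [13, 14]. The terms of (1) resemble the half-wormholes of [15]. Iterating loop equations from an a priori bound is a standard method for matrix models [16].

## 2 Prerequisites and preliminary results

**Colored graphs and partial pairings.** A $D$-colored graph $G$, not necessarily connected, has $k=k(G)$ white and $k$ black vertices. Its edges of color $c$ form a perfect matching $\sigma_c$ between white and black vertices. The invariant $\mathrm{Tr}_G(S)$ has a copy of $S$ at each white vertex and a copy of $\bar S$ at each black one, with $c$-th indices contracted along $\sigma_c$. Exchanging black and white gives $\bar G$, and $\mathrm{Tr}_{\bar G}=\overline{\mathrm{Tr}_G}$.

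A *partial pairing* $\nu$ is a set of $|\nu|$ disjoint white-black pairs. It is *complete* if it covers all vertices. Let $C(\nu,\nu')$ be the number of cycles in the superposition of $\nu$ and $\nu'$, a common pair counting as a cycle. Define
$$d(\nu,\nu')=\frac{|\nu|+|\nu'|}2-C(\nu,\nu'),\qquad \mathcal E(G)=\min_\nu\sum_{c=1}^Dd(\sigma_c,\nu).$$
On complete pairings, $d$ is the Cayley distance. The empty pairing is at distance $k/2$ from every complete one.

**Lemma 2.1.** *The function $d$ is a metric.*

*Proof.* Complete $\nu$ to a pairing $\tilde\nu$ of $G\sqcup\bar G$, by using $\nu$ in both copies and pairing each remaining vertex with its mirror image. The superposition of $\nu$ and $\nu'$ has $2k-|\nu|-|\nu'|$ paths, counting isolated vertices. Each path closes into one cycle with its mirror image, and each cycle is duplicated. So the Cayley distance between $\tilde\nu$ and $\tilde\nu'$ is $2d(\nu,\nu')$. ∎

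**Diagrams.** To cover tensor networks, we allow several tensors. Fix finitely many *sites* $x$, each with a non-empty finite set of *legs*. Let the $Z^x$ be independent tensors with one index in $\{1,\dots,N\}$ per leg, and with independent complex Gaussian entries of variance 1.

A *diagram* $\Gamma$ has finitely many vertices, each black or white and assigned to a site. A vertex has one half-edge for each leg of its site, and the half-edges are matched into $e(\Gamma)$ edges. Placing $Z^x$ at white vertices and $\bar Z^x$ at black ones, and contracting along the edges, gives a random variable $Z_\Gamma$. Isomorphisms preserve sites, legs, and black and white. The diagram $\bar\Gamma$ has black and white exchanged.

In a partial pairing $\nu$ of $\Gamma$, the two vertices of each pair must have the same site. Delete the paired vertices and join their half-edges leg by leg. This produces $F(\nu)$ closed *faces*, and a *boundary diagram* $\partial_\nu\Gamma$ on the unpaired vertices. Put
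$$w(\nu)=F(\nu)+\tfrac12e(\partial_\nu\Gamma),\qquad\varphi(\Gamma)=\max_\nu w(\nu),\qquad X_\Gamma=N^{-\varphi(\Gamma)}Z_\Gamma .$$
A maximizer is called *optimal*. The empty pairing gives $\varphi(\Gamma)\ge e(\Gamma)/2$, and we call $\Gamma$ *extremal* if equality holds.

If $\nu'$ is a partial pairing of $\partial_\nu\Gamma$, then
$$w(\nu\cup\nu')=F(\nu)+w(\nu'). \tag{2}$$
In particular, *the boundary diagram of an optimal pairing is extremal*.

A $D$-colored graph is a diagram with one site, whose legs are the colors. In this case $w(\nu)=Dk-\sum_cd(\sigma_c,\nu)$. So the optimal pairings are the minimizers in (1), and with $Z=N^{D/2}T$,
$$\varphi(G)=Dk-\mathcal E(G),\qquad X_G=N^{\mathcal E(G)}\mathrm{Tr}_G(T).$$
As in [1], let $\mathcal F_0(G)$ be the maximum of $F$ over complete pairings, and $\mu_G$ the number of maximizers. Then $\langle\mathrm{Tr}_G(T)\rangle\sim\mu_GN^{\mathcal F_0(G)-Dk}$.

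**Wick products.** Let $g_1,\dots,g_m$ be centered jointly Gaussian variables, possibly complex. Their Wick product $:\!g_1\cdots g_m\!:$ is the component of $g_1\cdots g_m$ orthogonal to all polynomials of lower degree. We use two standard facts [10, Ch. 3].

- **(W1)** The product $g_1\cdots g_m$ is a sum over partial matchings. Each term is the product of $\mathbb E[g_ig_j]$ over the matched pairs, times the Wick product of the unmatched variables.
- **(W2)** The expectation of a product of Wick products is the sum of $\prod\mathbb E[g_ig_j]$ over the perfect matchings with no pair inside a single factor.

**The limit polynomial.** For each isomorphism class of non-empty connected diagrams $H$, let $\xi_H$ be a centered Gaussian variable with $\mathbb E|\xi_H|^2=|\mathrm{Aut}\,H|$ and $\xi_{\bar H}=\overline{\xi_H}$. It is real if $H\cong\bar H$, and circular complex otherwise. Apart from conjugation, these variables are independent. Thus $\mathbb E[\xi_H\xi_{H'}]=|\mathrm{Iso}(H,\bar H')|$.

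**Definition 2.2.** Let $\Xi_\Gamma$ be the Wick product of the $\xi_H$ over the connected components of $\Gamma$, with $\Xi_\emptyset=1$. Set
$$P_\Gamma=\sum_{\nu\ \text{optimal}}\Xi_{\partial_\nu\Gamma}.$$

By (W2), $\mathbb E[\Xi_\Gamma\overline{\Xi_{\Gamma'}}]=|\mathrm{Iso}(\Gamma,\Gamma')|$. Hence $\mathbb EP_\Gamma$ is the number of complete optimal pairings, and
$$\mathrm{Var}\,P_\Gamma=\sum_{\nu,\nu'\ \text{optimal and incomplete}}|\mathrm{Iso}(\partial_\nu\Gamma,\partial_{\nu'}\Gamma)|. \tag{3}$$
So $P_\Gamma$ is a non-zero polynomial in independent Gaussian variables, and is almost surely non-zero. It is constant exactly when all optimal pairings are complete.

## 3 Examples of optimal partial pairings

**Proposition 3.1.** *The empty pairing is the only optimal one, and $P_G=\xi_G$, in the following cases:*

1. *$k\ge5$, $D=k!$, and the $\sigma_c$ are all the elements of $S_k$;*
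2. *$D\ge5$ is fixed and the $\sigma_c$ are independent and uniform, with probability tending to 1 as $k\to\infty$.*

*Proof.* Fix $\nu$ with $j\ge1$ pairs. We must show that $\sum_cC(\sigma_c,\nu)<Dj/2$. Reveal a uniform $\sigma$ at the white vertices of $\nu$, one at a time. At each step exactly one available black vertex closes a cycle. So $C(\sigma,\nu)$ is a sum of independent Bernoulli variables with parameters $1/k,\dots,1/(k-j+1)$.

In case 1, the average of $C(\sigma_c,\nu)$ over $c$ is therefore at most $\frac jk\sum_{i\le k}\frac1i$. This is less than $j/2$ for $k\geq5$.

In case 2, we have $\mathbb E\,k^{C(\sigma,\nu)}\le\binom{2k}j/\binom kj\le(2\mathrm e)^j$, and there are at most $k^{2j}$ choices of $\nu$. By Markov's inequality, the failure probability is at most $\sum_{j\ge1}\big((2\mathrm e)^Dk^{2-D/2}\big)^j$, which tends to 0.

Finally, $G$ is connected in case 1, and with probability tending to 1 in case 2 [17]. ∎

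For $k=5$, case 1 is a graph with ten vertices and $\mathcal E(G)=300$, whose expectation has order $N^{-326}$. By Thm. 4.2 below, it is a counterexample to factorization that can be checked by hand.

**Proposition 3.2.** *Let $D\ge5$, and let $H_1,H_2$ be connected $D$-colored graphs. There is a connected graph $G$ with $P_G=P_{H_1\sqcup H_2}$.*

*Proof.* Start from the graph with two vertices $u,v$. For $i=1,2$, cut its edge of color $i$ and an edge of color $i$ of $H_i$, and reconnect them crosswise.

Suppose that $\nu$ does not contain $\{u,v\}$. Define $\nu'$ by pairing $u$ with $v$, and pairing their former partners if both exist. Let $r=d(\nu,\nu')$. This is $1/2$ if $u$ and $v$ were both unpaired, and 1 otherwise.

For $c\ge3$, the matching $\sigma_c$ contains $\{u,v\}$, so the move creates one cycle and lowers $d(\sigma_c,\cdot)$ by $r$. The other two distances increase by at most $r$. Since $D>4$, $\nu$ is not optimal. We conclude by (2), because $\partial_{\{u,v\}}G=H_1\sqcup H_2$. ∎

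Thm. 4.1 will show that $P_{H_1\sqcup H_2}=P_{H_1}P_{H_2}$. Connected graphs therefore produce polynomials of arbitrarily high degree.

A graph is *maximally single-trace* if any two colors form a single cycle.

**Proposition 3.3.** *If $H$ is maximally single-trace, then $P_H-\mathbb EP_H$ is linear in the $\xi$'s, hence Gaussian or zero.*

*Proof.* Suppose that $\nu$ is optimal and $\partial_\nu H=B_1\sqcup B_2$, with both parts non-empty. Arrange $H,\bar H,H,\bar H$ in a cycle and use $\nu$ in each copy. Between consecutive copies, pair the vertices of $B_1$ and of $B_2$, alternately, with their mirror images. This complete pairing connects the four copies and has $4\varphi(H)\ge2Dk(H)$ faces.

Gurau's bound [1, Lem. 2.1] states that a complete pairing connecting the $\kappa$ components of a graph $G$ has at most
$$\tfrac D2k(G)+\tfrac{b(G)}{D-1}-D(\kappa-1)$$
faces, where $b(G)$ counts the bicolored cycles of $G$. Here this equals $2Dk(H)-D$, a contradiction. ∎

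## 4 Large $N$ limit, factorization and universality

**First main theorem.**

**Theorem 4.1.** *For any diagrams $\Gamma_1,\dots,\Gamma_p$,*
$$(X_{\Gamma_1},\dots,X_{\Gamma_p})\longrightarrow(P_{\Gamma_1},\dots,P_{\Gamma_p})$$
*in law and with all mixed moments. In particular, (1) holds. Moreover,*
$$\varphi(\Gamma\sqcup\Gamma')=\varphi(\Gamma)+\varphi(\Gamma'),\qquad P_{\Gamma\sqcup\Gamma'}=P_\Gamma P_{\Gamma'}. \tag{4}$$

*Proof.* Let $:\!Z_\Gamma\!:$ be obtained from $Z_\Gamma$ by Wick-ordering each monomial. Put $Y_\Gamma=N^{-e(\Gamma)/2}:\!Z_\Gamma\!:$.

*Step 1: the moments of the $Y$'s.* Let $\Gamma=\bigsqcup_i\Gamma_i$. By (W2),
$$\Big\langle\prod_iY_{\Gamma_i}\Big\rangle=\sum_\nu N^{F(\nu)-e(\Gamma)/2},$$
where $\nu$ runs over the complete pairings of $\Gamma$ with no pair inside a single $\Gamma_i$.

The faces partition the edges of $\Gamma$. A face with only one edge would require the two ends of that edge to be paired, which is excluded. Hence $F(\nu)\le e(\Gamma)/2$, with equality if and only if every face has two edges.

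Regard $\nu$ as an involution on half-edges. Equality says precisely that it maps edges to edges. In that case it maps each component $H$ of $\Gamma$ onto a component $H'$ lying in another $\Gamma_i$, through an isomorphism $H\to\bar H'$. Conversely, every matching of components equipped with such isomorphisms gives a pairing with equality.

The limit is therefore the sum of $\prod|\mathrm{Iso}(H,\bar H')|$ over the matchings of components with no pair inside a single $\Gamma_i$. By (W2) applied to the $\xi$'s,
$$\Big\langle\prod_iY_{\Gamma_i}\Big\rangle\longrightarrow\mathbb E\prod_i\Xi_{\Gamma_i}. \tag{5}$$

*Step 2: the law of the $Y$'s.* Since $\overline{Y_\Gamma}=Y_{\bar\Gamma}$, (5) covers all mixed moments. Gaussian vectors are determined by their moments, so the $Y_H$ with $H$ connected converge jointly in law to the $\xi_H$.

For general $\Gamma$, write $\Xi_\Gamma=Q((\xi_H)_H)$ with $Q$ a polynomial. By (5),
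$$\big\langle|Y_\Gamma-Q((Y_H)_H)|^2\big\rangle\longrightarrow\mathbb E|\Xi_\Gamma-Q((\xi_H)_H)|^2=0 .$$
Thus all the $Y_\Gamma$ converge jointly in law to the $\Xi_\Gamma$.

*Step 3: back to the invariants.* By (W1), $Z_\Gamma=\sum_\nu N^{F(\nu)}:\!Z_{\partial_\nu\Gamma}\!:$. Equivalently,
$$X_\Gamma=\sum_\nu N^{w(\nu)-\varphi(\Gamma)}\,Y_{\partial_\nu\Gamma}. \tag{6}$$
The coefficient is 1 for optimal $\nu$, and at most $N^{-1/2}$ otherwise. This proves the convergence.

Finally, $X_{\Gamma\sqcup\Gamma'}=N^{\varphi(\Gamma)+\varphi(\Gamma')-\varphi(\Gamma\sqcup\Gamma')}X_\Gamma X_{\Gamma'}$. The three variables converge jointly to almost surely non-zero limits. So the exponent vanishes, and (4) follows. ∎

Subtracting $\langle X_\Gamma\rangle$ from (6) removes exactly the complete pairings. Maximizing $w$ over the incomplete ones therefore gives the scale and the limit law of the centered fluctuations as well. The proof also applies to real Gaussian tensors, once the distinction between black and white is dropped.

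**Second main theorem.**

**Theorem 4.2.** *For a $D$-colored graph $G$, the following are equivalent:*

1. *every incomplete partial pairing $\nu$ satisfies $F(\nu)+\frac D2(k(G)-|\nu|)<\mathcal F_0(G)$;*
2. *every family of copies of $G$ and $\bar G$ factorizes;*
3. *$\{G,\bar G\}$ factorizes;*
4. *$\mathrm{Tr}_G(T)/\langle\mathrm{Tr}_G(T)\rangle\to1$ in probability.*

*Call such graphs self-averaging. Every family of self-averaging graphs factorizes. They thus form the largest conjugation-stable class of graphs in which all families factorize.*

*Proof.* Condition 1 says that all optimal pairings are complete, so that $P_G=\mu_G$. It is invariant under conjugation. If $G_1,\dots,G_p$ satisfy it, then by Thm. 4.1 both $\langle\prod_iX_{G_i}\rangle$ and $\prod_i\langle X_{G_i}\rangle$ tend to $\prod_i\mu_{G_i}>0$. So the family factorizes, and in particular 1 implies 2.

Clearly 2 implies 3, and 3 implies 4 by Chebyshev's inequality.

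Assume 4. Since $\langle X_G\rangle\to\mathbb EP_G$, the variable $X_G$ tends in probability to this constant. Hence $\mathrm{Var}\,P_G=0$, and (3) gives 1. ∎

Condition 1 involves $G$ alone. The choice $\nu=\emptyset$ recovers the necessary condition $\mathcal F_0(G)>Dk/2$ of [2]. If condition 1 fails, some optimal pairing leaves a non-empty extremal boundary graph, so the sufficient condition of [2] is recovered too.

The criterion is a finite optimization, and we make no claim about its computational cost. A particular family containing a non-self-averaging graph but not its conjugate may still factorize. We do not classify those families.

**Third main theorem.** For a tensor $Z$, let $Z_c$ be the $N\times N^{D-1}$ matrix whose row index has color $c$. Put $\rho_c=N^{1-D}Z_cZ_c^*$.

**Theorem 4.3.** *The variables $N^{\mathcal E(G)}\mathrm{Tr}_G(S)$ converge jointly to the $P_G$, in law and with all mixed moments, in each of the following cases.*

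*(a) $S=T_U$.*

*(b) $S=N^{-D/2}Z$, where the entries of $Z$ are independent, satisfy $\langle Z_a\rangle=\langle Z_a^2\rangle=0$ and $\langle|Z_a|^2\rangle=1$, and have each moment bounded uniformly in $a$ and $N$.*

*(c) $D\ge3$ and $S=(gN^D)^{-1/2}Z$, where $Z$ has density proportional to*
$$\exp\Big(-\|Z\|^2-N^{D-1}\sum_c\mathrm{Tr}\,u_c(\rho_c)\Big).$$
*Here the $u_c$ are arbitrary polynomials with non-negative coefficients, and $g>0$ solves $g\big(1+\sum_cu_c'(g)\big)=1$.*

*In case (c), moreover, $\langle\mathrm{Tr}_G(S)\rangle=\langle\mathrm{Tr}_G(T)\rangle\,(1+O(N^{-1/2}))$ for every $G$, connected or not.*

A polynomial in Gaussian variables need not be determined by its moments. The following lemma gets around this.

**Lemma 4.4.** *Put $\tilde X_G=N^{\mathcal E(G)}\mathrm{Tr}_G(S)$. If $\langle\tilde X_G\rangle\to\mathbb EP_G$ for every $G$, connected or not, then the $\tilde X_G$ converge jointly to the $P_G$, in law and with all mixed moments.*

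*Proof.* By (4), products and conjugates of $\tilde X$'s are again of the form $\tilde X_G$. So all mixed moments converge.

If $H$ is extremal, then $P_H$ equals $\Xi_H$ plus a sum of terms $\Xi_{H'}$ with $H'$ extremal and smaller. By induction, $\Xi_H$ is a fixed linear combination of $P$'s. For $H$ connected and extremal, let $\tilde\xi_H$ be the same combination of $\tilde X$'s. The $\tilde\xi_H$ converge in moments, hence in law, to the Gaussian variables $\xi_H$.

By (4), the components of an extremal graph are extremal. So each $P_G$ is a polynomial $Q$ in these particular $\xi_H$. Convergence of moments gives $\langle|\tilde X_G-Q((\tilde\xi_H)_H)|^2\rangle\to0$, which concludes the proof. ∎

*Proof of Thm. 4.3, case (a).* The norm of $T$ is independent of $T_U$, and $\langle\|T\|^{2k}\rangle\to1$. So $\langle\mathrm{Tr}_G(T_U)\rangle\sim\langle\mathrm{Tr}_G(T)\rangle$, and Lem. 4.4 applies. ∎

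*Proof of case (b).* Expand $\langle\mathrm{Tr}_G(Z)\rangle$ in cumulants. This gives a sum over partitions of the vertices of $G$, in which the vertices of a block carry the same multi-index. Singletons and pairs of two white or two black vertices contribute zero. Partitions into white-black pairs give exactly the Gaussian value.

Consider any other contributing partition. Let $\nu$ be its set of pairs, and call the remaining blocks *large*. They have at least three vertices. The contribution is $O(N^\Phi)$, where $\Phi=F(\nu)+\sum_cn_c$. Here $n_c$ is the number of components of the multigraph whose vertices are the large blocks and whose edges are the color-$c$ edges of $\partial_\nu G$.

Each such component has at least three half-edges, hence at least two edges. Therefore $\Phi\le w(\nu)\le\varphi(G)$.

If $\Phi=w(\nu)$, every component has exactly four half-edges, so it is a single block of size four. Each large block is then a $D$-colored graph with four vertices. Its two complete pairings have $3D$ faces in total, so one of them has at least $3D/2$. Adding that one to $\nu$ increases $w$ by at least $3D/2-D>0$, and $\nu$ is not optimal.

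In all cases $\Phi<\varphi(G)$, and Lem. 4.4 applies. ∎

*Proof of case (c).* Put $\delta_c=\rho_c-g\mathbb 1$.

*Step 1: every $L^r$ norm of $\|\delta_c\|_{\rm op}$ is $O(N^{-1/2})$.* By unitary invariance, $\langle\rho_c\rangle=g_N\mathbb 1$ with $g_N=N^{-D}\langle\|Z\|^2\rangle$. Integration by parts gives
$$g_N+\sum_c\big\langle N^{-1}\mathrm{Tr}\,\rho_cu_c'(\rho_c)\big\rangle=1, \tag{7}$$
so $g_N\le1$.

The interaction is convex, being a non-negative combination of powers of Schatten norms. Hence every $L$-Lipschitz function $f$ satisfies $\mathbb P(|f-\langle f\rangle|>t)\le2\mathrm e^{-t^2/L^2}$ [18]. For a unit vector $y\in\mathbb C^N$, apply this to $f_y=(y^*\rho_cy)^{1/2}$. This function has $L^2=N^{1-D}$ and $\langle f_y^2\rangle=g_N$.

The unit sphere has a $\frac14$-net with at most $9^{2N}$ points, and $\|\rho_c-g_N\mathbb 1\|_{\rm op}\le2\max_y|f_y^2-g_N|$ over this net. A union bound shows that all $L^r$ norms of $\|\rho_c-g_N\mathbb 1\|_{\rm op}$ are $O(N^{1-D/2})$.

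Now (7) becomes $g_N(1+\sum_cu_c'(g_N))=1+O(N^{-1/2})$. The left side has derivative at least 1 in $g_N$. So $g_N=g+O(N^{-1/2})$, which proves the claim.

*Step 2: the loop equation.* Expand $1+\sum_cu_c'(\rho_c)=g^{-1}+\sum_c\sum_{j\ge1}b_{c,j}\delta_c^j$, where $\delta_c$ acts on the index of color $c$. For any polynomial $f$, integration by parts gives
$$\langle Z_af\rangle=g\Big\langle\frac{\partial f}{\partial\bar Z_a}\Big\rangle-g\sum_{c}\sum_{j\geq1}b_{c,j}\,\big\langle(\delta_c^jZ)_af\big\rangle. \tag{8}$$

A *decorated graph* $K$ is a $D$-colored graph together with some colored loops without vertices. Each edge or loop of color $c$ carries a power $\delta_c^j$ with $j\ge0$. Let $J(K)$ be the total power and $Z_K$ the value of the contraction. Let $\mathcal F_0(K)$ be the value of $\mathcal F_0$ for the underlying graph, plus the number of loops. Set
$$m(K)=N^{J(K)/2-\mathcal F_0(K)}\langle Z_K\rangle .$$

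Apply (8) at a white vertex $v$. This writes $m(K)$ as a finite linear combination of terms $m(K')$, of three kinds.

- The derivative acts on a black vertex. Then $K'$ results from pairing it with $v$ and keeping closed faces as loops. It has one white vertex fewer and the same $J$, and $\mathcal F_0(K')\le\mathcal F_0(K)$. The coefficient is $gN^{\mathcal F_0(K')-\mathcal F_0(K)}=O(1)$.
- The derivative acts on a factor $\delta_c$. Writing $a=(a_c,b)$, we have $\partial(\delta_c)_{il}/\partial\bar Z_a=N^{1-D}Z_{(i,b)}\mathbf 1_{l=a_c}$. So $v$ is restored, $J$ decreases by one, and two strands of color $c$ are cut and reconnected crosswise. For any complete pairing this changes the number of faces by $\pm1$, so $\mathcal F_0(K')\le\mathcal F_0(K)+1$. The coefficient is $O(N^{1/2+(1-D)+1})$, which is $O(N^{-1/2})$ because $D\ge3$.
- A factor $\delta_c^j$ is inserted next to $v$. The coefficient is $O(N^{-j/2})$.

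*Step 3: iteration.* Suppose that $K$ has $k$ white vertices and $\ell$ loops. By Cauchy–Schwarz,
$$|Z_K|\le N^\ell\,\|Z\|^{2k}\max_c\|\delta_c\|_{\rm op}^{J(K)},\qquad\text{and}\qquad\|Z\|^2\le N^D\|\rho_1\|_{\rm op}.$$
Step 1 then gives $m(K)=O(N^{Dk})$. The constant depends on $K$, but the exponent depends only on $k$.

We prove $m(K)=O(1)$ by induction on $k$, the case $k=0$ being settled. Suppose that $m=O(N^s)$ for all decorated graphs with $k$ white vertices. Step 2 and the induction hypothesis improve this to $O(1+N^{s-1/2})$. Starting from $s=Dk$, we reach $O(1)$ after $2Dk$ repetitions.

When $J=0$, terms of the second kind are absent, and those of the third kind are $O(N^{-1/2})$. Those of the first kind form the Wick recursion of a Gaussian tensor of variance $g$. A second induction on $k$ gives
$$N^{-\mathcal F_0(G)}\langle\mathrm{Tr}_G(Z)\rangle=g^k\mu_G+O(N^{-1/2}).$$
This is the last assertion of the theorem, and it implies the hypothesis of Lem. 4.4. ∎

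## 5 Application: multipartite entanglement Rényi entropies of random tensor networks

**Context.** A *network* is a finite loopless multigraph whose vertices are a set $V$ of sites and $D$ terminals. Its edges, called *bonds*, form a set $E$. We assume that no bond joins two terminals, and that every site is joined by a path to some terminal.

Place a Gaussian tensor $Z^x$ at each site, and contract along the bonds between sites. This gives a $D$-partite vector $\psi$, in which the bonds ending at terminal $c$ make up party $c$. Let $\Psi=\psi/\|\psi\|$. Multiple bonds realize bond dimensions that are powers of $N$. A single site with one bond to each terminal gives $\Psi=T_U$.

Given $G$, fix $\nu_c=\sigma_c$ at the terminals and define
$$\mathcal E_{\rm net}(G)=\min_{(\nu_x)_{x\in V}}\ \sum_{\{x,y\}\in E}d(\nu_x,\nu_y), \tag{9}$$
where each $\nu_x$ ranges over the partial pairings of $G$.

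We have $\mathrm{Tr}_G(\psi)=Z_{\Gamma_G}$ for a diagram $\Gamma_G$ with one vertex for each site and each vertex of $G$. Its partial pairings are the configurations $(\nu_x)$. A bond $\{x,y\}$ contributes $C(\nu_x,\nu_y)$ faces and $2k-|\nu_x|-|\nu_y|$ boundary edges, so it contributes $k-d(\nu_x,\nu_y)$ to $w$. The optimal pairings are therefore the minimizers of (9), and $\varphi(\Gamma_G)=k|E|-\mathcal E_{\rm net}(G)$.

**Law and expectation of $R_G$.**

**Theorem 5.1.** *For every network, jointly for all graphs $G$,*
$$R_G(\Psi)-\mathcal E_{\rm net}(G)\ln N\ \longrightarrow\ -\ln|P_{\Gamma_G}|$$
*in law and with all moments. In particular,*
$$\langle R_G(\Psi)\rangle=\mathcal E_{\rm net}(G)\ln N-\mathbb E\ln|P_{\Gamma_G}|+o(1). \tag{10}$$
*There is also a universal constant $A$ such that, for all $N$, all graphs and all networks,*
$$\big|\langle R_G(\Psi)\rangle-\mathcal E_{\rm net}(G)\ln N\big|\le A\,m\ln m,\qquad m=2k(G)|V| .$$

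*Proof.* Let $\Gamma_1$ be the diagram of $\|\psi\|^2$, that is, of the graph with $k=1$. Every site is joined to a terminal, so the only minimizer of (9) for this graph is the complete pairing at every site. Thus $\varphi(\Gamma_1)=|E|$ and $P_{\Gamma_1}=1$. It follows that
$$R_G(\Psi)-\mathcal E_{\rm net}(G)\ln N=-\ln|X_{\Gamma_G}|+k\ln X_{\Gamma_1}. \tag{11}$$
Since $P_{\Gamma_G}\neq0$ almost surely, Thm. 4.1 gives convergence in law.

Let $\Gamma$ be any diagram with $m\ge2$ vertices. Then $\Gamma\sqcup\bar\Gamma$ has at most $m!$ complete pairings. By (4), each has at most $2\varphi(\Gamma)$ faces. This value is attained by using an optimal $\nu$ in both copies and pairing the remaining vertices with their mirror images. Hence
$$1\le\langle|X_\Gamma|^2\rangle\le m!\qquad\text{for all }N.$$

The Carbery–Wright inequality [19] states that a non-zero real polynomial $Q$ of degree at most $m$ in Gaussian variables satisfies
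$$\mathbb P\big(|Q|\le\varepsilon\langle Q^2\rangle^{1/2}\big)\le A_0\,m\,\varepsilon^{1/m},$$
with $A_0$ universal. The real or the imaginary part of $X_\Gamma$ has second moment at least $1/2$. Applying the inequality to that part, and Markov's inequality to $|X_\Gamma|^2$, we get
$$\mathbb P(\ln|X_\Gamma|<-t)\le2A_0\,m\,\mathrm e^{-t/m},\qquad\mathbb P(\ln|X_\Gamma|>t)\le m!\,\mathrm e^{-2t}.$$
These tails are uniform in $N$, so all moments in (11) converge. Integrating them bounds $\langle|\ln|X_\Gamma||\rangle$ by a universal constant times $m\ln m$. Applying this to both terms of (11) gives the last claim. ∎

For the Haar state, $\langle R_G\rangle$ and $-\ln\langle\mathrm{Tr}_G\rangle$ thus agree up to $o(1)$ for every self-averaging graph, even if $\mathrm{Tr}_G$ has zeroes. They agree at order $\ln N$ exactly when some optimal pairing is complete. By Prop. 3.1, for $D\ge5$ almost every graph has $\langle R_G\rangle\sim\frac{Dk}2\ln N$, with the fluctuations of the logarithm of a Gaussian variable.

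**Comparison with minimal cuts.** Let $\gamma_c$ be the least number of bonds separating terminal $c$ from the others. Let $d_*=\min_{c\ne c'}d(\sigma_c,\sigma_{c'})$.

**Corollary 5.2.** *For every network and every graph,*
$$\frac{d_*}2\sum_c\gamma_c\ \le\ \mathcal E_{\rm net}(G)\ \le\ \frac k2\sum_c\gamma_c .$$

*Proof.* We adapt the isolating-cut argument of [20]. For each $c$, take a smallest vertex set $W_c$ that contains terminal $c$ and no other, and has $\gamma_c$ outgoing bonds. These sets are disjoint, because cut sizes satisfy
$$|\partial(W\setminus W')|+|\partial(W'\setminus W)|\le|\partial W|+|\partial W'| .$$
Put $\nu_x=\sigma_c$ on $W_c$, and $\nu_x=\emptyset$ elsewhere. By Lem. 2.1, a bond costs at most $k/2$ for each cut containing it. This gives the upper bound.

For the lower bound, take any configuration and set $f_c(x)=\max\big(0,\frac{d_*}2-d(\nu_x,\sigma_c)\big)$. This function equals $d_*/2$ at terminal $c$ and vanishes at the other terminals. Integrating over its level sets gives
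$$\sum_{\{x,y\}\in E}|f_c(x)-f_c(y)|\ge\frac{d_*}2\gamma_c .$$
At each vertex at most one $f_c$ is non-zero. The triangle inequality then gives $\sum_c|f_c(x)-f_c(y)|\le d(\nu_x,\nu_y)$. Summing over bonds concludes the proof. ∎

The Rényi multi-entropy is $S_n=R_G/((n-1)n^{D-2})$, where the $\sigma_c$ are the translations of $\mathbb Z_n^{D-1}$ by $0$ and by the basis vectors. It was conjectured to be given by the minimal multiway cut (see [8]). Hu, Lin and Nechita [9] proved this for $n=2$ and found counterexamples for $n>2$.

Here $k=n^{D-1}$ and $d_*=(n-1)n^{D-2}$. So in every network,
$$\frac12\sum_c\gamma_c\ \le\ \lim_{N\to\infty}\frac{\langle S_n\rangle}{\ln N}\ \le\ \frac n{n-1}\cdot\frac12\sum_c\gamma_c .$$
As $n\to\infty$, this limit depends only on the bipartite cuts. The conjecture therefore fails for large $n$ in *every* network whose minimal multiway cut exceeds $\frac12\sum_c\gamma_c$.

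**Non-factorizing maximally single-trace invariants.** Ref. [1] leaves the limit law of some of these invariants open. It also expects, without proof, that all of them have zeroes.

**Corollary 5.3.** *Let $H$ be maximally single-trace, and suppose that $\{H,\bar H\}$ does not factorize. Then $N^{\mathcal E(H)}\mathrm{Tr}_H(T_U)$ converges in law to a non-constant Gaussian variable, whose mean and variance are given in and above (3). Eq. (10) holds for $H$. Moreover, $\mathrm{Tr}_H$ vanishes on some non-zero tensor, for some $N$.*

*Proof.* The first assertions follow from Prop. 3.3 and Thms. 4.2, 4.3 and 5.1.

A non-constant Gaussian variable is not supported in $[0,\infty)$. So $\mathrm{Tr}_H$ takes some value $z\notin[0,\infty)$. Consider the set of its values on non-zero tensors of all sizes. It is stable under conjugation, and under multiplication by means of tensor products. Since $H$ is connected, it is stable under addition by means of direct sums. It contains all positive numbers, from rank-one tensors.

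Some power $z^n$ has negative real part. Adding a suitable positive value to $z^n+\bar z^n$ gives 0. ∎
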